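\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\crit}{crit}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\s}{\subseteq}
\newcommand{\F}{\mathscr{F}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathbb{E}}

\title[$P$-points, Galvin's property and a partition relation]{$P$-points, Galvin's property and the relation $\lambda\rightarrow(\lambda,\omega+1)^2$}
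\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From a supercompact cardinal $\kappa$ we force that every $\kappa$-complete filter over $\kappa$ from the ground model extends to a simple $P$-point isomorphic to a normal measure. The cardinal $\kappa$ stays supercompact, and both $2^\kappa$ and the length of the generating towers can be prescribed. This strengthens a theorem of Benhamou, Garti and Poveda and lowers its hypothesis, an almost huge cardinal, to the optimal one. We then remove measurability from their application of Galvin's property to $\lambda\rightarrow(\lambda,\omega+1)^2$, and show that this relation can fail even when $\cf(\lambda)$ is supercompact. Finally, without large cardinals, we realize any Easton function in a model where a singular $\lambda$ of uncountable cofinality satisfies the relation if and only if $2^{\cf(\lambda)}<\lambda$.
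\end{abstract}

\maketitle

\section{Introduction}

For a filter $\F$ over a regular uncountable cardinal $\kappa$, the statement $\Gal(\F,\mu,\nu)$ asserts that in any $\nu$-sequence of members of $\F$ there are $\mu$ terms whose intersection lies in $\F$. The instance $\Gal(\F,\kappa,\kappa^+)$ is known as \emph{Galvin's property}, after Galvin's theorem that normal filters have it when $\kappa^{<\kappa}=\kappa$ \cite{BHM}.

Benhamou, Garti and Poveda \cite{BGP} studied how forcing can extend all the $\kappa$-complete ultrafilters of the ground model to ultrafilters with this property. Their main result \cite[Theorem~2.20]{BGP} starts from $\mathsf{GCH}$ and an almost huge cardinal $\kappa$ with a measurable target $\lambda$. It produces an extension in which $2^\kappa$ has a prescribed value below $\lambda$, every old $\kappa$-complete ultrafilter over $\kappa$ is contained in a $P$-point, and $\kappa$ is supercompact up to $\lambda$. A separate construction \cite[Theorem~2.5]{BGP}, from a huge cardinal and with collapses, makes the extending ultrafilters isomorphic to normal ones.

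In \S2 we obtain both conclusions at once from a supercompact cardinal, which is optimal (Theorem~\ref{main}). The theorem applies to filters as well as ultrafilters, puts no upper bound on $2^\kappa$ and keeps $\kappa$ fully supercompact. Moreover, the extending ultrafilters are generated by towers of any prescribed regular length in $(\kappa,2^\kappa]$.

Forcing \emph{one} normal measure generated by a tower is a known technique. It goes back to unpublished work of Carlson and Woodin, and versions of it appear in \cite{GiSh,DzSh,GaSh,BFFM,BCGHP}. We use the version guided by a diamond sequence, with a master condition of the kind found in \cite{GiSh,BGP}. What we add is the observation that one measure suffices, because it can be moved onto a pseudo-intersection of any given filter. For $2^\kappa=\kappa^+$, extensions isomorphic to normal measures can also be obtained from Hamkins' analysis of fast function forcing \cite{Ham}.

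\smallskip

Most of the new ideas are in \S3, which concerns the relation $\lambda\rightarrow(\lambda,\omega+1)^2$ for singular $\lambda$ of uncountable cofinality $\kappa$. Erd\H{o}s, Hajnal, M\'at\'e and Rado asked whether it always holds \cite[Question~11.4]{EHMR}. Shelah \cite{Sh881} proved it when $2^\kappa<\lambda$. In \cite[Corollary~3.5]{BGP} it is derived from a normal measure $\U$ over $\kappa$ such that $\Gal(\U,\nu,\nu)$ holds for cofinally many regular $\nu<\lambda$. Theorem~\ref{positive} is a common generalization of these two results which does not require $\kappa$ to be measurable.

In the other direction, Theorem~\ref{negative} forces $\lambda\nrightarrow(\lambda,\omega+1)^2$ over any model of $\kappa^{<\kappa}=\kappa$, by a $\kappa$-directed-closed and $\kappa^+$-cc poset. This confirms the expectation of \cite{BGP} that the negative relation is consistent. It also shows that the negative relation has no large cardinal strength, which answers \cite[Question~3.12]{BGP}.

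There is an earlier claim of such a consistency result. Shelah and Stanley \cite[Theorems~5 and~6]{ShSt} announced that, after adding at least $\lambda$ Cohen subsets of $\kappa$ to $L$, the relation holds exactly when $\kappa$ is weakly compact in $L$. They also announced that it can fail at the continuum. The proofs were deferred to a sequel which, to our knowledge, has not appeared. The consistency statements for $\aleph_{\omega_1}$ and $2^{\aleph_0}$ in Corollary~\ref{small} are therefore theirs, and we supply a proof by a different forcing. Two further consequences go beyond the announcement. The relation can fail when $\kappa$ is supercompact (Corollary~\ref{twomodels}). And, for any Easton function, Shelah's condition $2^{\cf(\lambda)}<\lambda$ can be necessary at all singular cardinals simultaneously (Theorem~\ref{global}).

\smallskip

We work in $\mathsf{ZFC}$ and do not address the choiceless results of \cite{BGP}. Filters over $\kappa$ are always proper and contain the cobounded sets. A \emph{measure} is a $\kappa$-complete ultrafilter over $\kappa$. We write $x\s^*y$ if $x\setminus y$ is bounded in $\kappa$. A \emph{pseudo-intersection} of $\F$ is an unbounded $x\s\kappa$ such that $x\s^*A$ for all $A\in\F$. The relation $\lambda\rightarrow(\lambda,\omega+1)^2$ says that each $c\colon[\lambda]^2\to2$ has a $0$-homogeneous set of size $\lambda$ or a $1$-homogeneous set of order type $\omega+1$. In forcing, $q\geq p$ means that $q$ is the stronger condition, and $\kappa$-closure refers to sequences of length less than $\kappa$.

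\section{Extending filters to $P$-points at a supercompact cardinal}

\subsection{Towers and Mathias forcing}

Let $\mu>\kappa$ be regular. A measure $\U$ is a \emph{simple $P_\mu$-point} if there is a $\s^*$-decreasing sequence $\langle x_\xi\mid\xi<\mu\rangle$ in $\U$ such that every $A\in\U$ satisfies $x_\xi\s^*A$ for some $\xi$. Any $\kappa$ members of such a measure have a pseudo-intersection in it, so it is a $P$-point.

\begin{lemma}\label{transport}
Let $\U$ be a measure over $\kappa$.
\begin{enumerate}
\item Let $x\s\kappa$ be unbounded, with increasing enumeration $\pi\colon\kappa\to x$. Then $\pi_*\U=\{A\s\kappa\mid\pi^{-1}[A]\in\U\}$ is a measure isomorphic to $\U$ which contains every $A$ with $x\s^*A$. If $\U$ is a $P$-point, is a simple $P_\mu$-point, or has Galvin's property, then the same is true of $\pi_*\U$.
\item If $\U$ is a simple $P_\mu$-point, then $\Gal(\U,\nu,\nu)$ holds for every regular $\nu>\kappa$ other than $\mu$.
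\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x\s^*A$ then $\pi^{-1}[A]$ is cobounded. The rest follows because $B\mapsto\pi[B]$ maps $\U$ onto $\pi_*\U\cap\mathcal P(x)$ and preserves intersections and $\s^*$.

(2) Given $\langle A_\zeta\mid\zeta<\nu\rangle$ in $\U$, there is $\xi$ such that $x_\xi\s^*A_\zeta$ for $\nu$ many $\zeta$. For $\nu<\mu$ this follows from the regularity of $\mu$, and for $\nu>\mu$ from that of $\nu$. Since $\nu>\kappa$, a single tail of $x_\xi$ is contained in $A_\zeta$ for $\nu$ many $\zeta$.
\end{proof}

For a $\kappa$-complete filter $\F$ over $\kappa$, the \emph{Mathias forcing} $\mathbb M_\F$ is the set of pairs $(a,A)$ with $A\in\F$ and $a\s\min(A)$. Put $(a,A)\leq(b,B)$ if $a\s b$, $B\s A$ and $b\setminus a\s A$. The union of the stems $a$ in the generic filter is a new subset of $\kappa$ and a pseudo-intersection of $\F$.

A \emph{Mathias iteration} is a ${<}\kappa$-support iteration of posets of this form. We regard its conditions as functions defined on their supports, whose values are pairs of nice names for subsets of $\kappa$. The next lemma is well known; compare \cite[\S3]{BCGHP}.

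\begin{lemma}\label{mathias}
If $\kappa=\kappa^{<\kappa}>\aleph_0$, then Mathias iterations are $\kappa$-directed-closed and $\kappa^+$-cc.
\end{lemma}

\begin{proof}
A directed set of size less than $\kappa$ is bounded by taking, at each coordinate, the union of the stems and the intersection of the large sets. Given $p_0$, use closure to find $p_0\leq p_1\leq\cdots$ such that $p_{n+1}\rest\alpha$ decides the stem of $p_n(\alpha)$ for all $\alpha\in\dom(p_n)$. The bound $p$ of this sequence has the property that $p\rest\alpha$ decides the stem of $p(\alpha)$ for all $\alpha\in\dom(p)$. By the $\Delta$-system lemma, among $\kappa^+$ conditions with this property there are two whose stems agree on the common support. These two are compatible.
\end{proof}

We use two published results. The first is Laver's preparation \cite{Laver}. If $\kappa$ is supercompact, there is a $\kappa$-cc poset $\LL\s V_\kappa$ such that the following hold whenever $\dot\PP$ is an $\LL$-name for a $\kappa$-directed-closed poset.
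\begin{itemize}
\item[(L1)] $\LL*\dot\PP$ forces that $\kappa$ is supercompact.
\item[(L2)] For all sufficiently large $\theta$ there is $j\colon V\to M$ with $\crit(j)=\kappa$, $j(\kappa)>\theta$ and ${}^\theta M\s M$, such that $j(\LL)$ factors in $M$ as $\LL*\dot\PP*\dot{\mathbb T}$, where $\dot{\mathbb T}$ is forced to be $\theta^+$-closed.
\end{itemize}
The second is Shelah's theorem \cite{Sh922} that if $\delta>\aleph_0$ and $2^\delta=\delta^+$, then $\diamondsuit(S)$ holds for every stationary $S\s\{\alpha<\delta^+\mid\cf(\alpha)\neq\cf(\delta)\}$.

\subsection{The extension theorem}

\begin{theorem}\label{main}
Assume $\mathsf{GCH}$ and let $\kappa$ be supercompact. Let $\delta$ be a cardinal with $\cf(\delta)>\kappa$, and let $\mu$ be regular with $\kappa<\mu\leq\delta$. Then there is a forcing extension $W$ in which:
\begin{enumerate}
\item $2^\kappa=\delta$, and $\kappa$ is supercompact and remains so after any $\kappa$-directed-closed forcing;
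\item some normal measure $\U$ over $\kappa$ is a simple $P_\mu$-point;
\item every $\kappa$-complete filter over $\kappa$ from $V$ has a pseudo-intersection and extends to a measure isomorphic to $\U$. This measure is a simple $P_\mu$-point with Galvin's property.
\end{enumerate}
If $\delta>\kappa^+$, then all regular cardinals $\geq\kappa$ of $V$ remain regular in $W$.
\end{theorem}

\begin{proof}
Suppose first that $\delta\geq\kappa^{++}$. List the $\kappa$-complete filters over $\kappa$ of $V$, possibly with repetitions, as $\langle\mathscr E_\alpha\mid\alpha<\delta\rangle$. Let $G\s\LL$ be generic and work in $V_1=V[G]$, where $\mathsf{GCH}$ holds from $\kappa$ on. By the $\kappa$-cc, a subset of $\mathscr E_\alpha$ of size less than $\kappa$ is covered by such a subset from $V$. So $\mathscr E_\alpha$ generates a $\kappa$-complete filter in $V_1$, and in all its $\kappa$-closed extensions.

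Choose $\tau\in\{\kappa^+,\kappa^{++}\}$ different from $\cf(\delta)$, and let $S$ be the set of ordinals of cofinality $\tau$ in $(\delta,\delta^+)$. Write $H(\delta^+)$ as the union of a continuous increasing chain $\langle H_\alpha\mid\alpha<\delta^+\rangle$ of sets of size at most $\delta$. By $\diamondsuit(S)$ there is $\langle D_\alpha\mid\alpha\in S\rangle$ such that for every $D\s H(\delta^+)$ we have $D\cap H_\alpha=D_\alpha$ for stationarily many $\alpha\in S$.

Define a Mathias iteration $\langle\PP_\alpha\mid\alpha\leq\delta^+\rangle$ by specifying the name $\dot\F_\alpha$ for the filter used at stage $\alpha$.
\begin{itemize}
\item If $\alpha<\delta$, then $\dot\F_\alpha$ names the filter generated by $\mathscr E_\alpha$.
\item If $\alpha\in S$ and $D_\alpha$ is a $\PP_\alpha$-name forced to be a $\kappa$-complete filter over $\kappa$, then $\dot\F_\alpha=D_\alpha$.
\item Otherwise $\dot\F_\alpha$ names the cobounded filter.
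\end{itemize}
Put $\PP=\PP_{\delta^+}$. Since $\delta^\kappa=\delta$, induction and Lemma~\ref{mathias} show that for $\alpha<\delta^+$ both $\PP_\alpha$ and the set of nice $\PP_\alpha$-names for subsets of $\kappa$ belong to $H(\delta^+)$. For a generic $K\s\PP$ we write $K_\alpha=K\cap\PP_\alpha$, and we denote by $\F_\alpha$ and $x_\alpha$ the filter and the generic set of stage $\alpha$.

\begin{claim}\label{master}
For every generic $K\s\PP$ there is a normal measure $\mathscr W\in V_1[K]$ such that, for all $\alpha<\delta^+$, if $\F_\alpha\s\mathscr W$ then $x_\alpha\in\mathscr W$.
\end{claim}

\begin{proof}[Proof of claim]
Take $j\colon V\to M$ as in (L2), for a name for $\PP$ and a large $\theta>\delta^+$. Let $h\s\mathbb T$ be generic over $V_1[K]$ and lift $j$ to $j\colon V_1\to M_1=M[G][K][h]$. By the closure of $M$, the restriction of $j$ to $H(\delta^+)^{V_1}$ belongs to $M_1$.

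Let $N_\alpha$ be the set of nice $\PP_\alpha$-names which are forced to be in $\dot\F_\alpha$. In $M_1$, let $\dot B_\alpha$ be a $j(\PP_\alpha)$-name for the intersection of the sets named by $j(\dot A)$, for $\dot A\in N_\alpha$. As $|N_\alpha|<j(\kappa)$, it is forced that $\dot B_\alpha\in j(\dot\F_\alpha)$. Define $q\in j(\PP)$ with support $j[\delta^+]$ by letting $q(j(\alpha))$ name the pair
\[
\bigl(x_\alpha\cup(\dot B_\alpha\cap\{\kappa\}),\ \dot B_\alpha\setminus(\kappa+1)\bigr).
\]

We check by induction on $\alpha$ that $q\rest j(\alpha)\geq j(p)$ for all $p\in K_\alpha$. Since $\dom(j(p))=j[\dom(p)]$, only the successor step needs an argument. Let $p\in K_{\alpha+1}$ with $p(\alpha)=(\dot a,\dot A)$, and let $(a,A)$ be the interpretation of this pair by $K_\alpha$. By the induction hypothesis, $q\rest j(\alpha)$ forces $j(\dot a)=a$ and $j(\dot A)\cap\kappa=A$. We have $a\s x_\alpha$ and $x_\alpha\setminus a\s A$, and $\dot B_\alpha\s j(\dot A)$ is forced. So $q\rest j(\alpha)$ forces $q(j(\alpha))\geq j(p)(j(\alpha))$.

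Let $K^*\s j(\PP)$ be generic over $V_1[K][h]$ with $q\in K^*$, and lift $j$ to $j\colon V_1[K]\to M_1[K^*]$. Put
\[
\mathscr W=\{A\in\mathcal P(\kappa)^{V_1[K]}\mid\kappa\in j(A)\}.
\]
This set is computed from $K$, $K^*$ and the action of $j$ on nice names, so it lies in $M_1[K^*]$. It is a subset of $\mathcal P(\kappa)^{M[G][K]}$, which has size at most $\theta$, and $\mathbb T*j(\dot\PP)$ is $\theta^+$-closed in $M[G][K]$. Hence $\mathscr W\in M[G][K]\s V_1[K]$, and it is a normal measure of $V_1[K]$.

If $\F_\alpha\s\mathscr W$, then $\kappa\in(\dot B_\alpha)_{K^*}$. Thus $\kappa$ is in the stem of $q(j(\alpha))$, and so $\kappa\in j(x_\alpha)$.
\end{proof}

Back in $V_1$, fix a name $\dot{\mathscr W}$ which is forced to be as in the claim. Let
\[
D=\{(\dot A,p)\mid\dot A\text{ is a nice $\PP$-name for a subset of $\kappa$ and }p\Vdash\dot A\in\dot{\mathscr W}\}.
\]
For each nice name $\dot A$ fix a maximal antichain of conditions deciding whether $\dot A\in\dot{\mathscr W}$. By the $\kappa^+$-cc and a closure argument, there is a club $C\s\delta^+$ such that for $\alpha\in C\cap S$:
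\begin{itemize}
\item the conditions and nice names of $\PP$ which lie in $H_\alpha$ are exactly those of $\PP_\alpha$;
\item the antichain attached to any nice $\PP_\alpha$-name is contained in $\PP_\alpha$.
\end{itemize}
For such $\alpha$, the set $D\cap H_\alpha$ is a $\PP_\alpha$-name, and every generic $K$ interprets it as $\mathscr W\cap V_1[K_\alpha]$. In particular, $\PP_\alpha$ forces it to be a measure. Choose in $V_1$ an increasing sequence $\langle\alpha_\xi\mid\xi<\mu\rangle$ of points $\alpha\in C\cap S$ with $D_\alpha=D\cap H_\alpha$, and let $\gamma<\delta^+$ be its supremum.

Now fix $K$ and let $W=V_1[K_\gamma]$. For each $\xi<\mu$ we have $\F_{\alpha_\xi}=\mathscr W\cap V_1[K_{\alpha_\xi}]$, and therefore $x_{\alpha_\xi}\in\mathscr W$. Since $\cf(\gamma)=\mu>\kappa$, each subset of $\kappa$ in $W$ lies in some $V_1[K_{\alpha_\xi}]$. It follows that
\[
\U:=\mathscr W\cap W=\bigcup_{\xi<\mu}\F_{\alpha_\xi}.
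\]
The right-hand side is in $W$, so $\U$ is a normal measure of $W$. Every member of $\U$ almost contains some $x_{\alpha_\xi}$. If $\xi<\xi'$ then $x_{\alpha_\xi}\in\F_{\alpha_{\xi'}}$, and hence $x_{\alpha_{\xi'}}\s^*x_{\alpha_\xi}$. This proves (2).

The poset $\PP_\gamma$ is $\kappa$-directed-closed and $\kappa^+$-cc, has size $\delta$, and adds $\delta$ subsets of $\kappa$. With (L1), this gives (1) and the preservation of regular cardinals. For $\alpha<\delta$, the set $x_\alpha\in W$ is a pseudo-intersection of $\mathscr E_\alpha$. So (3) follows from Lemma~\ref{transport}(1) and Galvin's theorem.

Finally, suppose that $\delta=\kappa^+$, so that $\mu=\kappa^+$. Take the model just built for $\kappa^{++}$ and $\mu$, and force with $\mathrm{Col}(\kappa^+,\kappa^{++})$. This poset is $\kappa^+$-directed-closed and adds no subsets of $\kappa$, so (1)--(3) hold afterwards with $2^\kappa=\kappa^+$.
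\end{proof}

\begin{remark}
The restrictions on $\delta$ and $\mu$ are necessary. The hypothesis is optimal in consistency strength, because $\kappa$ is supercompact in the conclusion and $\mathsf{GCH}$ can be forced while preserving a supercompact cardinal. If $\kappa$ is almost huge with target $\lambda$, then $\kappa$ is supercompact in $V_\lambda$. Applying the theorem there recovers \cite[Theorem~2.20]{BGP}, with no need for $\lambda$ to be measurable.
\end{remark}

\section{Ordinary partition relations at singular cardinals}

The relation $\lambda\rightarrow(\lambda,\omega+1)^2$ holds when $\lambda$ is regular and uncountable \cite[Theorem~11.3]{EHMR}. It fails when $\cf(\lambda)=\omega$: cut $\lambda$ into $\omega$ consecutive bounded intervals, and give color $1$ to the pairs which meet two of them. This leaves the singular cardinals of uncountable cofinality. Besides the positive results quoted in the introduction, Shelah and Stanley \cite{ShSt} proved that the relation at a strong limit $\lambda$ survives the addition of Cohen subsets to a cardinal $\sigma=\sigma^{<\sigma}<\lambda$ different from $\cf(\lambda)$.

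\subsection{The positive relation without measurability}

Our hypothesis is again an extension property: certain filters should be contained in filters with a Galvin-type property. The ranks of vertices and the final thinning in the proof come from \cite{ShSt,Sh881}. Claim~\ref{node} replaces the ranks of functions modulo filters which are used there and in \cite{BGP}.

A $\kappa$-complete filter is \emph{generated over $\F$} by a family $\mathcal A$ if it is the least $\kappa$-complete filter containing $\F\cup\mathcal A$.

\begin{theorem}\label{positive}
Let $\aleph_0<\kappa=\cf(\lambda)<\lambda$, and let $\langle\lambda_i\mid i<\kappa\rangle$ be an increasing sequence of regular cardinals with limit $\lambda$. Suppose that $\F$ is a $\kappa$-complete filter over $\kappa$ with the following property:
\begin{itemize}
\item[$(*)$] every $\kappa$-complete filter generated over $\F$ by at most $\lambda$ sets is contained in a $\kappa$-complete filter $\D$ such that $\Gal(\D,\lambda_i,\lambda_i)$ holds for all $i<\kappa$.
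\end{itemize}
Then $\lambda\rightarrow(\lambda,\omega+1)^2$.
\end{theorem}

\begin{proof}
Passing to a subsequence, assume that $\lambda_j>\mu_j^+$ for all $j$, where $\mu_j=\max\{\kappa,\sup_{i<j}\lambda_i\}$. Let $c\colon[\lambda]^2\to2$ have no $1$-homogeneous set of type $\omega+1$, and put $N(\zeta)=\{\eta>\zeta\mid c(\zeta,\eta)=1\}$. As $\lambda_j$ is regular and uncountable, there is a $0$-homogeneous $\Delta_j\s[\mu_j,\lambda_j)$ of size $\lambda_j$.

For $\eta\in\Delta_j$, let $T_\eta$ be the tree of finite increasing sequences $s$ from $\mu_j$ such that $\operatorname{ran}(s)\cup\{\eta\}$ is $1$-homogeneous. It has no infinite branch. So there is a rank function $\rho_\eta\colon T_\eta\to\mu_j^+$ which strictly decreases along extensions.

By recursion on length we define a tree $T$ of finite sequences from $\lambda$. To each $s\in T$ we attach a set $Z_s\s\kappa$ and, for $j\in Z_s$, a set $\Sigma^s_j\in[\Delta_j]^{\lambda_j}$ and an ordinal $h_s(j)$, so that
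\[
s\in T_\eta\quad\text{and}\quad\rho_\eta(s)=h_s(j)\qquad\text{for all }\eta\in\Sigma^s_j.
\]
Let $Z_\emptyset=\kappa$. Suitable $\Sigma^\emptyset_j$ and $h_\emptyset(j)$ exist because $\lambda_j>\mu_j^+$ is regular. The immediate successors of $s\in T$ are the sequences $t=s^\frown\zeta$ with $\zeta\in\Sigma^s_i$ for some $i\in Z_s$. For such $t$ put
\[
Z_t=\{j\in Z_s\mid j>i\text{ and }|\Sigma^s_j\cap N(\zeta)|=\lambda_j\}.
\]
If $j\in Z_t$ and $\eta\in\Sigma^s_j\cap N(\zeta)$, then $t\in T_\eta$, since $s\in T_\zeta\cap T_\eta$ and $c(\zeta,\eta)=1$. Choose $\Sigma^t_j\s\Sigma^s_j\cap N(\zeta)$ of size $\lambda_j$ on which $\rho_\eta(t)$ has a constant value $h_t(j)$. Note that $h_t(j)<h_s(j)$.

\begin{claim}\label{node}
There is $s\in T$ such that $Z_s\setminus\bigcup_{t\in w}Z_t$ is $\F$-positive whenever $w$ is a set of fewer than $\kappa$ immediate successors of $s$.
\end{claim}

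\begin{proof}[Proof of claim]
Otherwise choose a counterexample $w_s$ for each $s\in T$, so that $B_s=Z_s\setminus\bigcup_{t\in w_s}Z_t$ is in the ideal dual to $\F$. Let $T'$ be the least subset of $T$ which contains $\emptyset$ and includes $w_s$ whenever it contains $s$. Since $\kappa$ is regular and uncountable, $|T'|<\kappa$. So there is $j<\kappa$ outside $\bigcup_{s\in T'}B_s$. Starting from $s_0=\emptyset$, we can now pick $s_{n+1}\in w_{s_n}$ with $j\in Z_{s_{n+1}}$. Then $h_{s_0}(j)>h_{s_1}(j)>\cdots$, which is impossible.
\end{proof}

Fix $s$ as in the claim. The set $Z_s$ and the sets $Z_s\setminus Z_t$, for $t$ an immediate successor of $s$, generate a proper $\kappa$-complete filter over $\F$. Extend it to $\D$ as in $(*)$. For each $i\in Z_s$, use $\Gal(\D,\lambda_i,\lambda_i)$ to find $M_i\s\Sigma^s_i$ of size $\lambda_i$ such that
\[
Y_i:=\bigcap_{\zeta\in M_i}(Z_s\setminus Z_{s^\frown\zeta})\in\D.
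\]
By the $\kappa$-completeness of $\D$, we can recursively build an unbounded $Y\s Z_s$ such that $j\in Y_i$ whenever $i<j$ are in $Y$. For $j\in Y$ let
\[
A_j=M_j\setminus\bigcup\{N(\zeta)\mid\zeta\in M_i,\ i\in Y\cap j\}.
\]
At most $\mu_j$ sets $N(\zeta)$ are removed. Each of them meets $\Sigma^s_j$ in fewer than $\lambda_j$ points, because $j\notin Z_{s^\frown\zeta}$. Hence $|A_j|=\lambda_j$, and $\bigcup_{j\in Y}A_j$ is a $0$-homogeneous set of size $\lambda$.
\end{proof}

\begin{corollary}\label{cases}
Let $\aleph_0<\kappa=\cf(\lambda)<\lambda$. Each of the following implies $\lambda\rightarrow(\lambda,\omega+1)^2$.
\begin{enumerate}
\item $2^\kappa<\lambda$.
\item Some measure $\U$ over $\kappa$ satisfies $\Gal(\U,\nu,\nu)$ for cofinally many regular $\nu<\lambda$.
\item Every $\kappa$-complete filter generated over the cobounded filter by at most $\lambda$ sets has a pseudo-intersection.
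\end{enumerate}
\end{corollary}

\begin{proof}
In (1), take $\lambda_0>2^\kappa$; then every filter over $\kappa$ satisfies the required instances of $\Gal$. In (2), take $\F=\D=\U$. In (3), let $\F$ be the cobounded filter. For unbounded $x$, the $\kappa$-complete filter $\D=\{A\s\kappa\mid x\s^*A\}$ satisfies $\Gal(\D,\nu,\nu)$ for every regular $\nu>\kappa$.
\end{proof}

Case (1) is Shelah's theorem, and case (2) for normal $\U$ is \cite[Corollary~3.5]{BGP}. Case (3) can hold at $\kappa=\aleph_1$ with $2^\kappa>\lambda$; see Corollary~\ref{independence}.

\subsection{Forcing the negative relation}

The proof of Theorem~\ref{positive} suggests what a counterexample should look like. It should come with partial functions on $\kappa$ which decrease along the pairs of color $1$. We add such functions generically, by a poset in the style of Hechler's forcing for adding a tower \cite{Hechler}. A long sequence of total functions cannot decrease modulo bounded sets when $\kappa>\aleph_0$, but partial functions can decrease on their common domains.

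Throughout this subsection $\kappa=\kappa^{<\kappa}$ is an infinite cardinal and $\theta>\kappa$ is a cardinal.

\begin{definition}
Let $\alpha<\kappa$. A partial function $g$ from $\theta$ to $\kappa$ is \emph{$\alpha$-separated} if all its values are at least $\alpha$, and $g(\eta)+\alpha<g(\xi)$ whenever $\xi<\eta$ are in $\dom(g)$.
\end{definition}

The addition here is ordinal addition. An $\alpha$-separated function is strictly decreasing, and its restrictions are $\alpha'$-separated for all $\alpha'\leq\alpha$. The gaps leave room for one more value.

\begin{lemma}\label{insert}
Let $\alpha+1+\alpha<\beta<\kappa$. If $g$ is $\beta$-separated and $\zeta\in\theta\setminus\dom(g)$, then $g\cup\{(\zeta,\gamma)\}$ is $\alpha$-separated for some $\gamma<\kappa$.
\end{lemma}

\begin{proof}
If $\dom(g)\s\zeta$, take $\gamma=\alpha$. Then $\gamma+\alpha<\beta\leq g(\xi)$ for all $\xi\in\dom(g)$. Otherwise let $\eta$ be the least element of $\dom(g)$ above $\zeta$, and take $\gamma=g(\eta)+\alpha+1$. For $\xi\in\dom(g)$ above $\zeta$ we have $g(\xi)+\alpha\leq g(\eta)+\alpha<\gamma$. For $\xi\in\dom(g)$ below $\zeta$ we have $\gamma+\alpha<g(\eta)+\beta<g(\xi)$.
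\end{proof}

\begin{definition}\label{poset}
The poset $\RR(\kappa,\theta)$ consists of the triples $p=(u_p,\alpha_p,f_p)$ such that $u_p\in[\theta]^{<\kappa}$, $\alpha_p<\kappa$, and $f_p$ is a partial function from $u_p\times\alpha_p$ to $\kappa$. For $j<\alpha_p$, \emph{column $j$ of $p$} is the partial function $\xi\mapsto f_p(\xi,j)$. Put $p\leq q$ if:
\begin{enumerate}
\item $u_p\s u_q$, $\alpha_p\leq\alpha_q$ and $f_q\rest(u_p\times\alpha_p)=f_p$;
\item for every $j\in[\alpha_p,\alpha_q)$, the restriction to $u_p$ of column $j$ of $q$ is $\alpha_p$-separated.
\end{enumerate}
\end{definition}

The order is transitive by the remark preceding Lemma~\ref{insert}. Enlarging $u_p$ or $\alpha_p$ without changing $f_p$ always gives an extension of $p$.

\begin{lemma}\label{basic}
The poset $\RR(\kappa,\theta)$ is $\kappa$-directed-closed and $\kappa^+$-Knaster, has size $\theta^{<\kappa}$, and adds $\theta$ distinct subsets of $\kappa$. In particular it preserves cofinalities, and it forces $2^\kappa=\theta$ if $\theta^\kappa=\theta$.
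\end{lemma}

\begin{proof}
Let $D$ be directed with $|D|<\kappa$, and let $r$ be its coordinatewise union. By directedness, $f_r$ is a function and $f_r\rest(u_p\times\alpha_p)=f_p$ for all $p\in D$. If $p\in D$ and $j\in[\alpha_p,\alpha_r)$, choose $q\in D$ with $q\geq p$ and $j<\alpha_q$. Column $j$ of $r$ agrees with column $j$ of $q$ on $u_p$. Hence $r\geq p$.

Given $\kappa^+$ conditions, the $\Delta$-system lemma yields $\kappa^+$ of them with the same $\alpha_p=\alpha$, whose sets $u_p$ form a $\Delta$-system with root $R$, and whose functions have the same restriction to $R\times\alpha$. The coordinatewise union of two of these extends both, since clause (2) is vacuous.

Finally, a generic filter $G$ gives for each $\xi<\theta$ a partial function $f_\xi$ from $\kappa$ to $\kappa$, where $f_\xi(j)=\gamma$ if $f_p(\xi,j)=\gamma$ for some $p\in G$. If $\xi\neq\eta$ are in $u_p$, we can extend $p$ by the single column $\{(\xi,\alpha_p)\}$, which forces $\alpha_p\in\dom(f_\xi)\setminus\dom(f_\eta)$. So the sets $\dom(f_\xi)$ are distinct. The remaining assertions follow by counting conditions and nice names.
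\end{proof}

Now let $\lambda\leq\theta$ be a singular cardinal of cofinality $\kappa$. In the ground model fix an increasing sequence $\langle\lambda_i\mid i<\kappa\rangle$ cofinal in $\lambda$, and for $\xi<\lambda$ let $\ell(\xi)=\min\{i\mid\xi<\lambda_i\}$. Using the generic functions $f_\xi$, define $c_\lambda\colon[\lambda]^2\to2$ as follows. For $\xi<\eta$, put $c_\lambda(\xi,\eta)=1$ if and only if
\begin{itemize}
\item[(a)] $\ell(\xi)<\ell(\eta)$ and $\ell(\eta)\in\dom(f_\xi)$, and
\item[(b)] $f_\eta(k)<f_\xi(k)$ for every $k>\ell(\eta)$ in $\dom(f_\xi)\cap\dom(f_\eta)$.
\end{itemize}

\begin{theorem}\label{negative}
Let $\kappa=\kappa^{<\kappa}$, and let $\QQ$ be any $\kappa^+$-cc poset, possibly trivial. Then $\RR(\kappa,\theta)\times\QQ$ forces that $c_\lambda$ witnesses $\lambda\nrightarrow(\lambda,\omega+1)^2$, for every cardinal $\lambda$ of the ground model with $\kappa=\cf(\lambda)<\lambda\leq\theta$.
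\end{theorem}

\begin{proof}
By Lemma~\ref{basic} the product is $\kappa^+$-cc, so $\lambda$ and the ground model's $\kappa^+$ remain cardinals.

\begin{claim}\label{noclique}
No outer model contains a $1$-homogeneous set of type $\omega+1$ for $c_\lambda$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that $\xi_0<\xi_1<\cdots<\eta$ is one, and let $j=\ell(\eta)$. By (a), $j>\ell(\xi_n)$ and $j\in\dom(f_{\xi_n})$ for all $n$. By (b), $f_{\xi_{n+1}}(j)<f_{\xi_n}(j)$ for all $n$, a contradiction.
\end{proof}

Suppose now that $(p,t)$ forces $\dot X\s\lambda$ to have size $\lambda$. We find an extension which forces that some pair from $\dot X$ has color $1$.

The set $\dot X$ is forced to have order type $\lambda>\kappa^+$. So, after extending $(p,t)$, we may fix $i<\kappa$ such that $(p,t)\Vdash|\dot X\cap\lambda_i|\geq\kappa^+$. There are then a set $Z\s\lambda_i$ of size $\kappa^+$ and conditions $(p_\zeta,t_\zeta)\geq(p,t)$, for $\zeta\in Z$, such that
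\[
(p_\zeta,t_\zeta)\Vdash\zeta\in\dot X\qquad\text{and}\qquad\zeta\in u_{p_\zeta}.
\]
Shrinking $Z$, we may assume that the sets $u_{p_\zeta}$ form a $\Delta$-system with a root $R$ disjoint from $Z$. We may also assume that $\alpha_{p_\zeta}=\alpha$ and $f_{p_\zeta}\rest(R\times\alpha)=f$ do not depend on $\zeta$. Let $r=(R,\alpha,f)$. Since $u_p\s R$ and $p_\zeta\geq p$, we have $r\geq p$.

\begin{claim}\label{many}
There is $t^*\geq t$ such that each extension of $t^*$ is compatible with $t_\zeta$ for $\kappa^+$ many $\zeta\in Z$.
\end{claim}

\begin{proof}[Proof of claim]
Otherwise there is a maximal antichain above $t$, each member of which is compatible with $t_\zeta$ for at most $\kappa$ many $\zeta$. This antichain has size at most $\kappa$. So some $t_\zeta$ is incompatible with all its members, contradicting maximality.
\end{proof}

Choose $\beta<\kappa$ above both $i$ and $\alpha+1+\alpha$, and let $r'=(R,\beta,f)\geq r$. As $\dot X$ is forced to be unbounded in $\lambda$, there are $(q,t')\geq(r',t^*)$ and $\eta<\lambda$ such that
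\[
(q,t')\Vdash\eta\in\dot X\qquad\text{and}\qquad j:=\ell(\eta)\geq\beta.
\]
We may assume that $\eta\in u_q$ and $j<\alpha_q$. Fewer than $\kappa$ of the disjoint sets $u_{p_\zeta}\setminus R$ meet $u_q$. So by Claim~\ref{many} there is $\zeta\in Z$ such that $u_{p_\zeta}\cap u_q=R$ and such that $t_\zeta$ and $t'$ have a common extension $t''$.

Let $g$ be the restriction to $R$ of column $j$ of $q$. Since $q\geq r'$ and $j\in[\beta,\alpha_q)$, the function $g$ is $\beta$-separated. By Lemma~\ref{insert} there is $\gamma<\kappa$ such that $g\cup\{(\zeta,\gamma)\}$ is $\alpha$-separated. Define
\[
s=\bigl(u_q\cup u_{p_\zeta},\ \alpha_q,\ f_q\cup f_{p_\zeta}\cup\{((\zeta,j),\gamma)\}\bigr).
\]

\begin{claim}
The triple $s$ is a common extension of $q$ and $p_\zeta$, and it forces $c_\lambda(\zeta,\eta)=1$.
\end{claim}

\begin{proof}[Proof of claim]
The rectangles $u_q\times\alpha_q$ and $u_{p_\zeta}\times\alpha$ intersect in $R\times\alpha$, where both $f_q$ and $f_{p_\zeta}$ restrict to $f$. The point $(\zeta,j)$ lies in neither rectangle. So $s$ is a condition, and it satisfies clause (1) of Definition~\ref{poset} with respect to both $q$ and $p_\zeta$. Clause (2) is vacuous for $q$.

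To check clause (2) for $p_\zeta$, let $k\in[\alpha,\alpha_q)$ and restrict column $k$ of $s$ to $u_{p_\zeta}$. If $k\neq j$, the result is the restriction to $R$ of column $k$ of $q$, which is $\alpha$-separated because $q\geq r$. If $k=j$, the result is $g\cup\{(\zeta,\gamma)\}$. Hence $s\geq p_\zeta$.

We have $\ell(\zeta)\leq i<j=\ell(\eta)$, so $\zeta<\eta$, and $s$ forces $j\in\dom(f_\zeta)$. This gives (a). The condition $s$ also forces that $\dom(f_\zeta)$ misses the interval $(j,\alpha_q)$. For $k\geq\alpha_q$, column $k$ of any extension of $s$ is strictly decreasing on $u_s$, and $u_s$ contains $\zeta$ and $\eta$. So $s$ forces $f_\eta(k)<f_\zeta(k)$ whenever both values are defined. This gives (b).
\end{proof}

Thus $(s,t'')$ forces that $\zeta,\eta\in\dot X$ and $c_\lambda(\zeta,\eta)=1$. Hence there is no $0$-homogeneous set of size $\lambda$.
\end{proof}

\subsection{Consequences}

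We begin with the two statements announced in \cite{ShSt}.

\begin{corollary}\label{small}
If $\mathsf{ZFC}$ is consistent, then it is consistent with each of the following:
\begin{enumerate}
\item $\mathsf{CH}$ and $\aleph_{\omega_1}\nrightarrow(\aleph_{\omega_1},\omega+1)^2$;
\item $2^{\aleph_0}\nrightarrow(2^{\aleph_0},\omega+1)^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Force with $\RR(\aleph_1,\aleph_{\omega_1+1})\times\QQ$ over a model of $\mathsf{GCH}$. For (1), let $\QQ$ be trivial. For (2), let $\QQ$ add $\aleph_{\omega_1}$ Cohen reals. The first factor adds no countable sequences, so in the second case $2^{\aleph_0}=\aleph_{\omega_1}$.
\end{proof}

When $2^{\cf(\lambda)}>\lambda$, cardinal arithmetic does not decide the relation.

\begin{corollary}\label{independence}
Assume $\mathsf{GCH}$, and let $\aleph_0<\kappa<\delta$ be regular. There are two extensions by $\kappa$-directed-closed $\kappa^+$-cc posets, with the same continuum function and with $2^\kappa=\delta$, such that:
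\begin{enumerate}
\item in the first, $\lambda\rightarrow(\lambda,\omega+1)^2$ for every singular $\lambda$ of cofinality $\kappa$;
\item in the second, $\lambda\nrightarrow(\lambda,\omega+1)^2$ for every singular $\lambda<\delta$ of cofinality $\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (2), use $\RR(\kappa,\delta)$. For (1), use a Mathias iteration of length $\delta$. By the chain condition, any family of fewer than $\delta$ subsets of $\kappa$ in the final model appears at an intermediate stage. By closure, whether it generates a proper $\kappa$-complete filter does not change afterwards. Since $\delta^{<\delta}=\delta$, the usual bookkeeping arranges that each family which does generate one receives a pseudo-intersection of that filter. Now apply Corollary~\ref{cases}(3) for $\lambda<\delta$ and Corollary~\ref{cases}(1) for $\lambda>\delta$.

Both posets have size $\delta$. So both force $2^\nu=\delta$ for $\kappa\leq\nu<\delta$, and preserve $\mathsf{GCH}$ elsewhere.
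\end{proof}

Next we return to the setting of \S2. The following corollary shows that the Galvin-type hypothesis of \cite[Corollary~3.5]{BGP} cannot be dropped, or replaced by $\Gal(\U,\kappa,\kappa^+)$, even for supercompact $\kappa$.

\begin{corollary}\label{twomodels}
Assume $\mathsf{GCH}$, let $\kappa$ be supercompact, and let $\delta$ be a cardinal with $\cf(\delta)>\kappa$. There are forcing extensions $W\s W'$, in each of which $\kappa$ is supercompact, $2^\kappa=\delta$, and every $\kappa$-complete filter over $\kappa$ from $V$ extends to a $P$-point isomorphic to a normal measure, such that:
\begin{enumerate}
\item in $W$, $\lambda\rightarrow(\lambda,\omega+1)^2$ for every singular $\lambda$ of cofinality $\kappa$;
\item in $W'$, $\lambda\nrightarrow(\lambda,\omega+1)^2$ for every singular $\lambda<\delta$ of cofinality $\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $W$ be given by Theorem~\ref{main}. Then (1) follows from Lemma~\ref{transport}(2) and Corollary~\ref{cases}(2). Let $W'$ be an extension of $W$ by $\RR(\kappa,\delta)$. By Lemma~\ref{basic} and Theorem~\ref{main}(1), $\kappa$ is supercompact and $2^\kappa=\delta$ in $W'$. The filters from $V$ still have pseudo-intersections, so Lemma~\ref{transport}(1) applies to any normal measure of $W'$. Clause (2) is Theorem~\ref{negative}.
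\end{proof}

Finally, the factor $\QQ$ in Theorem~\ref{negative} lets us treat all cofinalities together. An \emph{Easton function} is a definable nondecreasing map $F$ from the infinite regular cardinals to the cardinals such that $\cf(F(\kappa))>\kappa$ for all $\kappa$.

\begin{theorem}\label{global}
Assume $\mathsf{GCH}$ and let $F$ be an Easton function. There is a cofinality-preserving class forcing extension in which $2^\kappa=F(\kappa)$ for all regular $\kappa$ and, for every singular cardinal $\lambda$,
\[
\lambda\rightarrow(\lambda,\omega+1)^2\quad\Longleftrightarrow\quad\cf(\lambda)>\aleph_0\ \text{ and }\ 2^{\cf(\lambda)}<\lambda.
\]
\end{theorem}

\begin{proof}
Let $\EE$ be the Easton support product of the posets $\RR(\kappa,F(\kappa))$ over all infinite regular $\kappa$, and let $G$ be generic. For regular $\kappa$ we have $\EE=\EE^{\leq\kappa}\times\EE^{>\kappa}$, and $\EE^{>\kappa}$ is $\kappa^+$-closed.

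\begin{claim}\label{cc}
The posets $\EE^{\leq\kappa}$ and $\EE^{<\kappa}$ are $\kappa^+$-cc, in $V$ and in any extension of $V$ by a $\kappa^+$-closed set forcing.
\end{claim}

\begin{proof}[Proof of claim]
In any of these models $\kappa^{<\kappa}=\kappa$. A condition $p\in\EE^{\leq\kappa}$ has support of size less than $\kappa$. So there are only $\kappa$ possibilities for the function $\nu\mapsto\alpha_{p(\nu)}$, and the set $v_p=\{(\nu,\xi)\mid\xi\in u_{p(\nu)}\}$ has size less than $\kappa$. Among $\kappa^+$ conditions, find $\kappa^+$ for which this function is the same and the sets $v_p$ form a $\Delta$-system. Shrink further so that, for $(\nu,\xi)$ in the root, the partial function $f_{p(\nu)}(\xi,\cdot)$ does not depend on $p$. Any two of the remaining conditions are compatible at every coordinate, as in Lemma~\ref{basic}. The same argument applies to $\EE^{<\kappa}$.
\end{proof}

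Thus $\EE$ factors at every regular $\kappa$ into a $\kappa^+$-cc set and a $\kappa^+$-closed class. By Easton's argument \cite[Theorem~15.18]{Jech}, $V[G]$ satisfies $\mathsf{ZFC}$, cofinalities are preserved, and each subset of a regular $\kappa$ lies in $V[G^{\leq\kappa}]$. Since $|\EE^{\leq\kappa}|=F(\kappa)=F(\kappa)^\kappa$, and coordinate $\kappa$ adds $F(\kappa)$ subsets of $\kappa$, we get $2^\kappa=F(\kappa)$.

The implication from right to left is Corollary~\ref{cases}(1), and the relation always fails at countable cofinality. So let $\kappa=\cf(\lambda)>\aleph_0$ and $\lambda\leq F(\kappa)$, and let $c_\lambda$ be the coloring defined from coordinate $\kappa$ of $G$. By Claim~\ref{noclique}, it has no $1$-homogeneous set of type $\omega+1$.

A $0$-homogeneous set of size $\lambda$ would lie in $V[G^{\leq\lambda^+}]$. Let $V'$ be the extension of $V$ by the coordinates in $(\kappa,\lambda^+]$. This is a $\kappa^+$-closed extension, so in $V'$ we have $\kappa^{<\kappa}=\kappa$ and the poset $\RR(\kappa,F(\kappa))$ is unchanged. The model $V[G^{\leq\lambda^+}]$ is an extension of $V'$ by $\RR(\kappa,F(\kappa))\times\EE^{<\kappa}$. By Claim~\ref{cc} and Theorem~\ref{negative}, applied in $V'$, it contains no such set.
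\end{proof}

For example, $F(\kappa)=\aleph_{\kappa+1}$ gives a model in which $\aleph_\kappa\nrightarrow(\aleph_\kappa,\omega+1)^2$ for every successor cardinal $\kappa$.

The proof of Theorem~\ref{negative} needs $\QQ$ to lie in the ground model, so it does not settle the following.

\begin{question}
Is $\aleph_{\omega_1}\nrightarrow(\aleph_{\omega_1},\omega+1)^2$ consistent with Martin's Axiom and $2^{\aleph_0}>\aleph_{\omega_1}$?
\end{question}

\end{document}
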